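\documentclass[11pt,fleqn]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\E}{\mathop{{}\mathbb E}}
\newcommand{\e}{\epsilon}
\newcommand{\cF}{{\cal F}}
\newcommand{\cmt}{\noindent --\, }
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Ent}{Ent}
\title{Hypercontractive and Mrs.\ Gerber's-type inequalities for highly concentrated functions, with sharp dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p,q>1$, and consider the functions $f$ on the $n$-dimensional boolean cube for which $\|f\|_q/\|f\|_1$ is at least a given exponential in $n$. We study the least $\kappa$ such that the noise operator satisfies $\|T_\e f\|_p\le\|f\|_\kappa$ for all these functions. For $p=2$, Levhari and Samorodnitsky found the best $\kappa$ that does not depend on $n$. We show that whenever their exponent improves on the classical one, it can be lowered further by $\gamma\log_2 n/n$, for an explicit $\gamma>0$, and that this is the right answer up to $O(1/n)$. We prove the same for every $p>1$, and we determine the largest $p^{th}$ R\'enyi entropy of $T_\e f$, given a bound on the $q^{th}$ R\'enyi entropy of $f$, up to an additive constant. The main tool is a weak-type hypercontractive inequality which gains a factor $1/\sqrt{\ln\lambda}$ over Markov's inequality. It also implies that a Hamming ball of any radius is the most noise stable set of its size, up to a factor independent of the radius and of the dimension.
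\end{abstract}

\section{Introduction}

This paper asks how much noise reduces the $\ell_p$ norm of a highly concentrated function on the boolean cube. The exponential rate of this reduction is known. We determine the reduction up to a constant factor.

Let $\mu$ be the uniform measure on $\cube$, and let $\|f\|_p=(\E_\mu|f|^p)^{1/p}$. Throughout, $0<\e<\frac12$ and $1<p,q<\infty$. The noise operator is given by $(T_\e f)(z)=\E f(z')$, where $z'$ is obtained from $z$ by flipping each coordinate independently with probability $\e$. We abbreviate $T_\e f$ to $f_\e$, write $p'=\frac p{p-1}$ for the conjugate exponent, and set
\[
\rho=1-2\e,\qquad K=\frac{1-\e}{\e},\qquad q_0=1+\rho^2(p-1).
\]
The hypercontractive inequality \cite{Bonami,Gross,Beckner} states that
\begin{equation}
\label{eq:HC}
\|f_\e\|_p~\le~\|f\|_{q_0}.
\end{equation}
Nearly constant functions show that $q_0$ cannot be lowered in general.

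{\it R\'enyi entropies}. We measure the concentration of a non-zero function by
\[
\Ent_q(f)~=~\frac q{q-1}\log_2\frac{\|f\|_q}{\|f\|_1}.
\]
This quantity lies in $[0,n]$ and is non-decreasing in $q$. Its limit as $q\to1$ is denoted by $\Ent_1(f)$. For a set $A$ we have $\Ent_q(1_A)=\log_2(1/\mu(A))$. For $0<x<1$ let
\[
\cF_n~=~\cF_n(q,x)~=~\big\{f:\cube\to\mathbb R~:~f\not\equiv0,~\Ent_q(f)\ge xn\big\},
\]
and let $\kappa^{(n)}_{p,q}(x,\e)$ be the least $\kappa\ge1$ such that $\|f_\e\|_p\le\|f\|_\kappa$ for all $f\in\cF_n$.

The main theorem of Levhari and Samorodnitsky \cite[Theorem 1.2]{LS} gives an explicit function $\kappa_{2,q}$ for which
\begin{equation}
\label{eq:LS}
\sup_n~\kappa^{(n)}_{2,q}(x,\e)~=~\kappa_{2,q}(x,\e).
\end{equation}
They also find the best dimension-free bound on $\Ent_2(f_\e)/n$ in terms of $\Ent_q(f)/n$. This is a R\'enyi analogue of Mrs.\ Gerber's lemma \cite{WZ}.

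{\it Our results}. We sharpen both results by finding the next term in $n$, and we do so for all $p>1$. The functions $\psi,\beta,\kappa,\eta,\gamma$ which appear below are given explicitly in Definition~\ref{dfn:main}. Unless stated otherwise, $c$, $C$ and the constants in asymptotic notation are positive and depend only on $p,q,x,\e$.

The first result is the Mrs.\ Gerber type inequality.

\begin{proposition}
\label{pro:MGL}
Let $0<x<1$. Let $M_n$ be the maximum of $\Ent_p(f_\e)$ over nonnegative functions $f$ on $\cube$ with $\E f=1$ and $\Ent_q(f)\le xn$. Then $M_n\le n\,\psi_{p,q}(x,\e)$ for all $n$, and
\[
M_n~=~n\,\psi_{p,q}(x,\e)-\beta_{p,q}(x,\e)\log_2n+O(1).
\]
\end{proposition}

\cmt The linear term belongs to the known theory (see \cite{LS} for $p=2$, and \cite{Yu-BL} for general orders). The logarithmic term is the new part.

\cmt The coefficient $\beta_{p,q}$ is positive whenever $q\ge q_0$, and in particular for $q=p$.

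Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $0<x<1$, let $y=\frac{q-1}q\,x+\frac1q$, and let $\kappa=\kappa_{p,q}(x,\e)$.
\begin{enumerate}
\item For all $n$ and all $f\in\cF_n$ we have $\|f_\e\|_p\le\|f\|_\kappa$.

\item If $y>\frac1{q_0}$, then $\kappa<q_0$, and for all $n$ and all $f\in\cF_n$ we have
\begin{equation}
\label{eq:poly}
\|f_\e\|_p~\le~C\,n^{-\eta}\,\|f\|_\kappa,
\end{equation}
where $\eta=\eta_{p,q}(x,\e)>0$. For all large $n$, some $f\in\cF_n$ attains (\ref{eq:poly}) up to a constant factor. Furthermore, with $\gamma=\gamma_{p,q}(x,\e)>0$,
\begin{equation}
\label{eq:second}
\kappa^{(n)}_{p,q}(x,\e)~=~\kappa-\gamma\cdot\frac{\log_2n}n+O\Big(\frac1n\Big).
\end{equation}

\item If $y\le\frac1{q_0}$, then $\kappa=q_0$. The difference $q_0-\kappa^{(n)}_{p,q}(x,\e)$ is exponentially small in $n$ if $y<\frac1{q_0}$, and it is $O\big(\frac{\log n}n\big)$ if $y=\frac1{q_0}$.
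\end{enumerate}
\end{theorem}

\cmt The theorem gives $\kappa_{p,q}=\sup_n\kappa^{(n)}_{p,q}$, so for $p=2$ this is the function in (\ref{eq:LS}). Thus, for all $q,x,\e$ for which \cite{LS} improves on (\ref{eq:HC}), the second claim improves on \cite{LS} in every sufficiently large dimension, both in the constant and in the exponent.

\cmt The extremal functions are of the kind used in \cite{LS}: a Hamming sphere, possibly with an added point mass. The difficulty lies in the upper bound. The arguments of \cite{KS,LS} discard polynomial factors by passing to tensor powers, so they cannot detect the factor $n^{-\eta}$.

\cmt We do not determine the coefficient of $\frac{\log n}n$ on the boundary $y=\frac1{q_0}$.

{\it Noise stability of sets}. Kirshner and Samorodnitsky \cite{KS} showed that Hamming spheres and balls are the most noise stable sets of their size, up to a factor polynomial in $n$. Our method removes the dependence on $n$, for balls of all radii.

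\begin{corollary}
\label{cor:balls}
Let $A\subseteq\cube$ and let $\alpha=\mu(A)>0$.
\begin{enumerate}
\item If $B$ is a Hamming ball with $|A|\le|B|$, then
\[
\|T_\e1_A\|_p~\le~1020\,p^{3/2}K^4\cdot\|T_\e1_B\|_p.
\]
\item For a constant $C_\e$ depending only on $\e$,
\[
\E\big[1_A\cdot T_\e1_A\big]~\le~C_\e\cdot\alpha^{\frac2{1+\rho}}\Big(\ln\frac e\alpha\Big)^{-\frac\rho{1+\rho}}.
\]
\end{enumerate}
\end{corollary}

The second claim improves the small-set expansion bound $\alpha^{2/(1+\rho)}$, which follows from (\ref{eq:HC}). Its right hand side has the order of the noise stability of a Gaussian half-space of measure $\alpha$ (see \cite{KKMO}). So Borell's Gaussian bound \cite{Borell} holds on the cube up to a factor depending only on $\e$, with no assumption on the influences of $A$.

{\it Full statements of Proposition~\ref{pro:MGL} and Theorem~\ref{thm:main}}

Let $N_{a\to b}$ be the norm of $T_\e$ from $\ell_a$ to $\ell_b$ on the two-point space $\{-1,1\}$. It is standard that these norms tensorize: for $1\le a<\infty$, $1<b<\infty$ and any $f$ on $\cube$,
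\begin{equation}
\label{eq:tensor}
\|f_\e\|_b~\le~N_{a\to b}^n\,\|f\|_a.
\end{equation}
(This also follows from Lemma~\ref{lem:stability} below.) For fixed $p,\e$ and for $u,s\in[0,1]$, put
\[
\Lambda(u)=\log_2N_{1/u\to p},\qquad\Theta(s)=\max_{0\le u\le1}\{us-\Lambda(u)\}.
\]
The function $\Theta$ has an explicit parametrization. Let $H$ be the binary entropy function, with inverse $H^{-1}:[0,1]\to[0,\frac12]$. For $t>0$ let
\[
\tau(t)=\artanh(\rho\tanh t),\qquad\ell(t)=t+\tau\big((p-1)\tau(t)\big),
\]
and $s(t)=1-H\big(\frac{1-\tanh\ell(t)}2\big)$. We will see that $s(t)$ increases from $0$ to $1$, that $\Theta'(s(t))=t/\ell(t)$, and that
\begin{equation}
\label{eq:param}
\Theta(s(t))=\frac{t\tanh\ell(t)}{\ln2}-\frac1p\log_2\frac{(\cosh t+\rho\sinh t)^p+(\cosh t-\rho\sinh t)^p}2.
\end{equation}

\begin{definition}
\label{dfn:main}
Let $0<x<1$ and $y=\frac{q-1}q\,x+\frac1q$. We omit the arguments $(x,\e)$.
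\begin{itemize}
\item If $\Theta'(x)>\frac1q$, set $\psi_{p,q}=p'\,(x-\Theta(x))$ and $\beta_{p,q}=\frac{p'}2(1-\Theta'(x))$. Otherwise set $\psi_{p,q}=p'\big(\frac{q-1}q\,x+\Lambda(\frac1q)\big)$ and $\beta_{p,q}=0$.

\item If $y\le\frac1{q_0}$, set $\kappa_{p,q}=q_0$.

\item Let $y>\frac1{q_0}$. If $\frac{\Theta(x)}x\le\frac1q$, let $s=x$. Otherwise let $s\in(0,x)$ be the solution of $s+(1-s)\frac{\Theta(s)}s=y$. Put $v=\frac{\Theta(s)}s$, $u=\Theta'(s)$, and
\[
d=\begin{cases}s&\mbox{if }v<\frac1q,\\[2pt] s+(1-s)\frac{u-v}{1-v}&\mbox{if }v\ge\frac1q.\end{cases}
\]
Set
\[
\kappa_{p,q}=\frac1v,\qquad\eta_{p,q}=\frac{1-u}2,\qquad\gamma_{p,q}=\frac{1-u}{2dv^2}.
\]
\end{itemize}
\end{definition}

The existence and uniqueness of $s$ are verified in Section~\ref{sec:thm}. The formulas are simplest in the following special case.

\begin{corollary}
\label{cor:shannon}
Let $0<x<1$ and let $n$ be sufficiently large. If $\Ent_1(f)\ge xn$, and in particular if $f$ is supported on at most $2^{(1-x)n}$ points, then
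\[
\|f_\e\|_p\le\|f\|_\kappa,\quad\mbox{with}\quad\frac1\kappa=\frac{\Theta(x)}x+\frac{1-\Theta'(x)}{2x}\cdot\frac{\log_2n}n-\frac Cn.
\]
This fails for the characteristic function of some Hamming sphere of at most $2^{(1-x)n}$ points if $-\frac Cn$ is replaced by $+\frac Cn$.
\end{corollary}

The new upper bounds above all come from the next theorem. It says that (\ref{eq:tensor}) always gains a logarithmic factor on characteristic functions.

\begin{theorem}
\label{thm:sets}
Let $0<u<1$. For any $A\subseteq\cube$ with $\alpha=\mu(A)>0$,
\[
\|T_\e1_A\|_p~\le~170\,u^{-3/2}K^4\cdot2^{n\Lambda(u)}\,\alpha^u\Big(\ln\frac e\alpha\Big)^{-\frac{1-u}2}.
\]
\end{theorem}

We obtain Theorem~\ref{thm:sets} by duality from a weak-type inequality, which is the main technical result of the paper.

\begin{theorem}
\label{thm:weak}
Let $1\le a<\infty$ and $1<b<\infty$. For any function $h$ on $\cube$ and any $\lambda>1$,
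\[
\mu\big\{|h_\e|>\lambda N_{a\to b}^n\|h\|_a\big\}~\le~\frac{C_b}{\lambda^b\sqrt{\ln\lambda}},\qquad\mbox{where}\quad C_b=80\sqrt{bb'}\,K^{2b+2}.
\]
\end{theorem}

Markov's inequality and (\ref{eq:tensor}) give the bound $\lambda^{-b}$. Note that $N_{a\to b}=1$ in the classical case $a=1+\rho^2(b-1)$.

{\it Related work}

Polyanskiy and Samorodnitsky \cite{PS} strengthened (\ref{eq:HC}) for highly concentrated functions. Versions which are sharp on the exponential scale were then proved in \cite{KS,YAC,Yu-BL,LS}; see \cite{YW} for their infinitesimal forms. The most general of these are due to Yu \cite{Yu-BL}. They cover all orders and general product spaces, and they include a R\'enyi Mrs.\ Gerber's lemma and the exponential rate of $\max\|T_\e1_A\|_p$ over sets of a given size. Convexity properties like those of $\Theta$ were established in \cite{Yu-convex}. We therefore regard the first claim of Theorem~\ref{thm:main} as an explicit consequence of existing ideas. The inequalities in these papers are tight up to polynomial or subexponential factors. As far as we know, the logarithmic terms in Proposition~\ref{pro:MGL} and Theorem~\ref{thm:main} are new even for $p=2$, and so are Corollary~\ref{cor:balls} and Theorems~\ref{thm:sets} and~\ref{thm:weak}.

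The analogue of Theorem~\ref{thm:weak} for $a=b=1$ is Talagrand's convolution conjecture \cite{Talagrand}. Its Gaussian version is due to Eldan and Lee \cite{EL} and Lehec \cite{Lehec}. On the cube it was proved up to a power of $\ln\ln\lambda$ by Chen \cite{Chen}, and in full by Lu, Guo and Fang \cite{LGF}. Shaposhnikov \cite{Shap} then gave a martingale proof. We do not use these results. Nor do we recover them, since $C_b\to\infty$ as $b\to1$.

We borrow two ideas from \cite{EL,Lehec}: reducing a tail bound to anti-concentration of a log-density in unit intervals, and working with a stopped drift. Our use of the chain rule follows the entropy approach to hypercontractivity \cite{CC,Nair}. The additional observation is that for $b>1$ only near-extremizers of (\ref{eq:tensor}) need to be considered, and that the deficit in (\ref{eq:tensor}) controls exactly the quantity needed for anti-concentration (Lemma~\ref{lem:stability}).

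Sections~\ref{sec:pro} and~\ref{sec:thm} derive Proposition~\ref{pro:MGL} and Theorem~\ref{thm:main} from Theorem~\ref{thm:sets}. Section~\ref{sec:weak}, which can be read independently, proves Theorems~\ref{thm:sets} and~\ref{thm:weak}. Section~\ref{sec:remaining} contains the analysis of the two-point problem and the proofs of the corollaries.

\section{Proof of Proposition~\ref{pro:MGL}}
\label{sec:pro}

We first turn Theorem~\ref{thm:sets} into an inequality for general functions and show that Hamming spheres attain it. This will also be used in the next section. We then deduce the proposition.

The facts we need about $\Theta$ are listed in the next lemma, which is proved in Section~\ref{sec:remaining}. We write $|z|$ for the number of coordinates of $z$ equal to $-1$.

\begin{lemma}
\label{lem:theta}
The following claims hold.
\begin{enumerate}
\item $\Theta'$ is a continuous increasing bijection from $(0,1)$ onto $\big(\frac1{q_0},1\big)$. If $0<s<1$ and $u=\Theta'(s)$, then $\Lambda(u)=us-\Theta(s)>0$. If $u\le\frac1{q_0}$, then $\Lambda(u)=0$.

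\item On $(0,1)$ the function $\frac{\Theta(s)}s$ is strictly increasing and smaller than $\Theta'(s)$. It tends to $\frac1{q_0}$ as $s\to0$.

\item Let $0<s<1$, $u=\Theta'(s)$, $\sigma=H^{-1}(1-s)$, and $w(z)=2^n\sigma^{|z|}(1-\sigma)^{n-|z|}$. Then for any $f\ge0$ on $\cube$,
\begin{equation}
\label{eq:lower}
\|f_\e\|_p~\ge~2^{n\Lambda(u)}\,\E\big[f\,w^{1-u}\big].
\end{equation}
\end{enumerate}
\end{lemma}

Note that under the probability measure with density $w$, the weight $|z|$ has the binomial distribution ${\rm Bin}(n,\sigma)$. Note also that $w(z)\ge2^{ns}$ if $|z|\le\sigma n$.

\begin{lemma}
\label{lem:key}
Let $0<s<1$ and $u=\Theta'(s)$. There are $c,C>0$, depending only on $p,\e,s$, with the following properties.
\begin{enumerate}
\item For any $0<v<u$ and any non-zero $f$ on $\cube$,
\begin{equation}
\label{eq:key}
\frac{\|f_\e\|_p}{\|f\|_{1/v}}~\le~\min\Big\{1,\frac C{u-v}\,n^{-\frac{1-u}2}\Big\}\cdot2^{\,n\Lambda(u)-(u-v)\Ent_{1/v}(f)}.
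\end{equation}

\item If $n$ is sufficiently large and $|k-ns|\le n^{1/3}$, there is a Hamming sphere $S$ with $c\,2^{-k}\le\mu(S)\le2^{-k}$ and
\begin{equation}
\label{eq:sphere}
\|T_\e1_S\|_p~\ge~c\,n^{-\frac{1-u}2}\,2^{n\Lambda(u)}\mu(S)^u.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|f_\e|\le T_\e|f|$, we may assume $f\ge0$. Let $\alpha=2^{-\Ent_{1/v}(f)}$, and scale $f$ so that $\|f\|_1=\alpha$. Then $\|f\|_{1/v}=\alpha^v$. H\"older's inequality gives $\|f\|_{1/u}\le\alpha^u$, and so $\|f_\e\|_p\le2^{n\Lambda(u)}\alpha^u$ by (\ref{eq:tensor}). This is (\ref{eq:key}) with the first term in the minimum.

For the second term, we claim that every set $A$ satisfies
\begin{equation}
\label{eq:sets-n}
\|T_\e1_A\|_p~\le~C_1\,n^{-\frac{1-u}2}\,2^{n\Lambda(u)}\mu(A)^u,
\end{equation}
with $C_1=C_1(p,\e,s)$. Recall that $\Lambda(u)>0$. If $\mu(A)\le2^{-n\Lambda(u)/2}$, then (\ref{eq:sets-n}) follows from Theorem~\ref{thm:sets}. Otherwise it follows from $\|T_\e1_A\|_p\le1\le2^{n\Lambda(u)/2}\mu(A)^u$.

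Now write $f=\int_0^\infty1_{\{f>\lambda\}}\,d\lambda$, and apply Minkowski's inequality and (\ref{eq:sets-n}). By Markov's inequality, $\mu\{f>\lambda\}\le\alpha\min\{\lambda^{-1},\lambda^{-1/v}\}$. Hence
\[
\int_0^\infty\mu\{f>\lambda\}^u\,d\lambda~\le~\alpha^u\Big(\frac1{1-u}+\frac v{u-v}\Big)~\le~\frac{2\alpha^u}{(1-u)(u-v)},
\]
and the first claim follows.

For the second claim, let $\sigma=H^{-1}(1-s)\in(0,\frac12)$ and $S_r=\{z:|z|=r\}$. By Stirling's formula, $\log_2\mu(S_{\lfloor\sigma n\rfloor})=-ns+O(\log n)$. In the range $|r-\sigma n|\le\sqrt n$, the ratio $\mu(S_{r+1})/\mu(S_r)=\frac{n-r}{r+1}$ tends uniformly to $\frac{1-\sigma}\sigma>1$. So for large $n$ some $r$ in this range has $c\,2^{-k}\le\mu(S_r)\le2^{-k}$. The function $w$ is constant on $S=S_r$, and therefore (\ref{eq:lower}) reads
\[
\|T_\e1_S\|_p~\ge~2^{n\Lambda(u)}\mu(S)^u\cdot\Pr\big[{\rm Bin}(n,\sigma)=r\big]^{1-u}.
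\]
By the de Moivre--Laplace local limit theorem, this probability is $\Omega(n^{-1/2})$.
\end{proof}

We can now prove the proposition. If $f\ge0$ and $\E f=1$, then $\Ent_p(f_\e)=p'\log_2\|f_\e\|_p$ and $\|f\|_q=2^{(1-1/q)\Ent_q(f)}$. We follow the two cases of Definition~\ref{dfn:main}.

\begin{itemize}
\item $\Theta'(x)>\frac1q$. Apply Lemma~\ref{lem:key} with $s=x$ and $v=\frac1q$. Since $\Lambda(u)+(1-u)x=x-\Theta(x)$, every admissible $f$ satisfies
\[
\|f_\e\|_p~\le~\min\big\{1,Cn^{-\frac{1-u}2}\big\}\cdot2^{n(x-\Theta(x))}.
\]
For the lower bound, the second claim of the lemma with $k=nx+\log_2c$ gives a sphere with $2^{-nx}\le\mu(S)\le c^{-1}2^{-nx}$. The function $1_S/\mu(S)$ is admissible, and by (\ref{eq:sphere}) it attains the upper bound up to a constant factor.

\item $\Theta'(x)\le\frac1q$. Let $u=\frac1q$ and $R=2^{n(1-u)x}$. By (\ref{eq:tensor}), every admissible $f$ satisfies $\|f_\e\|_p\le2^{n\Lambda(u)}R$.

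For the lower bound, note that $u=\Theta'(s)$ for some $x\le s<1$. With $\sigma$ and $w$ as in Lemma~\ref{lem:theta}, let $g=R\,w^u\,1_{\{|z|\le\sigma n\}}$. Then $\|g\|_q\le R$. On the support of $g$ we have $w^{1-u}\ge R$, so $g\le w$ and $\E g\le1$. By (\ref{eq:lower}) and the central limit theorem, for large $n$,
\[
\|g_\e\|_p~\ge~2^{n\Lambda(u)}R\cdot\Pr\big[{\rm Bin}(n,\sigma)\le\sigma n\big]~\ge~\tfrac13\,2^{n\Lambda(u)}R.
\]
Let $f=\frac12g+1-\frac12\E g$. Then $\E f=1$, and $\|f\|_q\le\frac R2+1\le R$ for large $n$. So $f$ is admissible, and $\|f_\e\|_p\ge\frac16\,2^{n\Lambda(u)}R$.
\end{itemize}

Taking logarithms proves the proposition in both cases. \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:thm}

To apply (\ref{eq:key}) we need a lower bound on $\Ent_{1/v}(f)$ for $f\in\cF_n$. We obtain it first, and then treat the cases $y>\frac1{q_0}$ and $y\le\frac1{q_0}$ in turn.

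Observe that $1-y=(1-x)(1-\frac1q)$, and that a non-zero $f$ lies in $\cF_n$ if and only if $\|f\|_q\ge2^{n(y-1/q)}\|f\|_1$. For $0<t<1$ let
\[
\xi(t)=\begin{cases}x&\mbox{if }t\le\frac1q,\\[2pt]\frac{y-t}{1-t}&\mbox{if }t\ge\frac1q.\end{cases}
\]
The two expressions agree at $t=\frac1q$.

\begin{lemma}
\label{lem:xi}
If $f\in\cF_n$, then $\Ent_{1/t}(f)\ge n\,\xi(t)$ for all $0<t<1$.
\end{lemma}

\begin{proof}
For $t\le\frac1q$ this is the monotonicity of R\'enyi entropies. For $t\ge\frac1q$ we use the fact that norms with respect to the counting measure decrease with the exponent. This gives $\|f\|_{1/t}\ge2^{-n(t-1/q)}\|f\|_q\ge2^{n(y-t)}\|f\|_1$.
\end{proof}

{\it The case $y>\frac1{q_0}$}. We first check that $s$ in Definition~\ref{dfn:main} is well defined, and that $v=\Theta(s)/s$ satisfies
\begin{equation}
\label{eq:fixed}
\xi(v)~=~s.
\end{equation}
This is clear if $\frac{\Theta(x)}x\le\frac1q$. Otherwise, the equation for $s$ is
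\[
(1-s)\Big(1-\frac{\Theta(s)}s\Big)~=~1-y~=~(1-x)\Big(1-\frac1q\Big).
\]
By Lemma~\ref{lem:theta}, the left hand side is continuous and strictly decreasing. It tends to $1-\frac1{q_0}>1-y$ as $s\to0$, and it is smaller than $1-y$ at $s=x$. So there is a unique solution $s\in(0,x)$. Since $s<x$, the equation forces $v>\frac1q$, and then it is equivalent to (\ref{eq:fixed}).

By Lemma~\ref{lem:theta} we have $\frac1{q_0}<v<u<1$ and $\Lambda(u)=(u-v)s$. In particular, $1<\kappa<q_0$ and $d,\eta,\gamma>0$. Define
\[
R_n(t)=\sup_{f\in\cF_n}\frac{\|f_\e\|_p}{\|f\|_{1/t}},\qquad\Psi(t)=\Lambda(u)-(u-t)\,\xi(t).
\]
Lemmas~\ref{lem:key} and~\ref{lem:xi} give, for all $n$ and all $0<t<u$,
\begin{equation}
\label{eq:R-upper}
R_n(t)~\le~\min\Big\{1,\frac C{u-t}\,n^{-\eta}\Big\}\cdot2^{n\Psi(t)}.
\end{equation}
By (\ref{eq:fixed}) we have $\Psi(v)=0$. So taking $t=v$ proves the first claim of the theorem in this case, and it also proves (\ref{eq:poly}).

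Next we show that (\ref{eq:R-upper}) is sharp on the interval $I_n=\big[v,\,v+\frac{2\eta}d\cdot\frac{\log_2n}n\big]$.

\begin{lemma}
\label{lem:R-lower}
For all sufficiently large $n$ and all $t\in I_n$ we have $R_n(t)\ge c\,n^{-\eta}\,2^{n\Psi(t)}$.
\end{lemma}

\begin{proof}
Let $k=n\xi(t)+\frac1{1-t}$. By (\ref{eq:fixed}), $k=ns+O(\log n)$ uniformly on $I_n$. Let $S$ be the sphere given by Lemma~\ref{lem:key} for this $k$, and let $\alpha=\mu(S)$. It suffices to find $f\in\cF_n$ with $f\ge1_S$ and $\|f\|_{1/t}\le2\alpha^t$. Indeed, (\ref{eq:sphere}) and $\alpha\ge c\,2^{-k}$ then give
\[
R_n(t)~\ge~\tfrac c2\,n^{-\eta}\,2^{n\Lambda(u)}\alpha^{u-t}~=~\Omega\big(n^{-\eta}\,2^{n\Psi(t)}\big).
\]

If $t\le\frac1q$, take $f=1_S$. It lies in $\cF_n$ because $\Ent_q(f)\ge k\ge nx$.

If $t>\frac1q$, take $f=1_S+|S|^t\,1_{\{z_0\}}$, where $z_0$ is any point. Then $\|f\|_{1/t}\le2\alpha^t$, $\|f\|_1\le2\alpha$, and $\|f\|_q\ge\alpha^t\,2^{n(t-1/q)}$. Hence
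\[
\frac{\|f\|_q}{\|f\|_1}~\ge~\tfrac12\cdot2^{k(1-t)}\cdot2^{n(t-1/q)}~=~2^{n(y-1/q)},
\]
and so $f\in\cF_n$.
\end{proof}

At $t=v$ the lemma shows that (\ref{eq:poly}) is tight. We pass to (\ref{eq:second}). On a right neighbourhood of $v$ the function $\xi$ is given by a single smooth formula. Its right derivative at $v$ is $0$ if $v<\frac1q$, and it is $-\frac{1-y}{(1-v)^2}=-\frac{1-s}{1-v}$ if $v\ge\frac1q$. In both cases the right derivative of $\Psi$ at $v$ equals $d$, so that $\Psi(t)=d\,(t-v)+O((t-v)^2)$ on $I_n$. Combining (\ref{eq:R-upper}) with Lemma~\ref{lem:R-lower}, we find a constant $D$ such that for large $n$ and all $t\in I_n$,
\[
\big|\log_2R_n(t)-nd\,(t-v)+\eta\log_2n\big|~<~D.
\]
Let $t_\pm=v+\frac{\eta\log_2n\pm D}{nd}$. For large $n$ both points lie in $I_n$, and $R_n(t_-)<1<R_n(t_+)$. Since $R_n(t)\le1$ if and only if $\kappa^{(n)}_{p,q}\le\frac1t$, we conclude that
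\begin{equation}
\label{eq:reciprocal}
\frac1{\kappa^{(n)}_{p,q}(x,\e)}~=~v+\frac\eta d\cdot\frac{\log_2n}n+O\Big(\frac1n\Big).
\end{equation}
Taking reciprocals gives (\ref{eq:second}).

{\it The case $y\le\frac1{q_0}$}. Here the first claim of the theorem is (\ref{eq:HC}). For the third claim, let $\delta>0$ be small and let
\[
f(z)~=~1+\delta z_1+2^{ny+1}\,1_{\{z_0\}}(z),
\]
where $z_1$ is the first coordinate of $z$ and $z_0$ is any point. For large $n$ we have $\|f\|_1\le2$ and $\|f\|_q\ge2\cdot2^{n(y-1/q)}$, so $f\in\cF_n$. By Taylor's formula, $\|1+\delta z_1\|_r=1+\frac{r-1}2\delta^2+O(\delta^4)$ uniformly for $1\le r\le p$. We use this in the bound $\|f_\e\|_p\ge\|1+\rho\delta z_1\|_p$ and in the triangle inequality for $\|f\|_{q_0-\delta}$. Since $\frac1{q_0-\delta}\ge\frac1{q_0}+\frac\delta{q_0^2}$, we get
\[
\|f_\e\|_p-\|f\|_{q_0-\delta}~\ge~\frac{\delta^3}2-O(\delta^4)-2\cdot2^{-n(1/q_0-y)-n\delta/q_0^2}.
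\]
Take $\delta=2^{-n(1/q_0-y)/4}$ if $y<\frac1{q_0}$, and $\delta=4q_0^2\,\frac{\log_2n}n$ if $y=\frac1{q_0}$. In both cases the last term is $O(\delta^4)$, so the right hand side is positive for large $n$. Hence $\kappa^{(n)}_{p,q}>q_0-\delta$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proofs of Theorems~\ref{thm:sets} and~\ref{thm:weak}}
\label{sec:weak}

We state two lemmas, deduce the theorems from them, and then prove the lemmas. In this section $x$ and $y$ denote points of the cube, and $x^i$ is the point $x$ with its $i^{th}$ coordinate flipped.

Let $\nu$ be a strictly positive probability distribution on $\cube$, and let $X\sim\nu$. We compare the prediction of $X_i$ from the earlier coordinates with its prediction from all the other coordinates. Let
\[
\theta_i=\E[X_i\mid X_{<i}],\qquad m_i=\E[X_i\mid X_j,\,j\ne i],\qquad V(\nu)=\sum_{i=1}^n\E(m_i-\theta_i)^2.
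\]
Thus $V(\nu)=0$ for product distributions. Suppose that $\nu(x^i)\le M\nu(x)$ for all $x$ and $i$. Then $m_i$, and hence also $\theta_i=\E[m_i\mid X_{<i}]$, lies in the interval
\[
J_M=\Big[-\frac{M-1}{M+1},\,\frac{M-1}{M+1}\Big].
\]
For $t\in J_M$ we have $1-t^2\ge\frac{4M}{(M+1)^2}\ge\frac1M$.

The first lemma says that the log-density of $\nu$ is spread out when $V(\nu)$ is small.

\begin{lemma}
\label{lem:anti}
Assume that $\nu(x^i)\le M\nu(x)$ for all $x,i$, and let $F(x)=\ln(2^n\nu(x))$. Then for any $k>0$,
\[
\nu\{k\le F\le k+1\}~\le~\frac{16M\big(1+\sqrt{V(\nu)}\big)}{\sqrt k}.
\]
\end{lemma}

The second lemma bounds $V(\nu)$ by the deficit in (\ref{eq:tensor}).

\begin{lemma}
\label{lem:stability}
Let $1\le a<\infty$ and $1<b<\infty$, and let $h>0$ satisfy $\|h\|_a=1$. Put
\[
G=h_\e,\qquad\nu(x)=\frac{G(x)^b}{2^n\|G\|_b^b},\qquad\Delta=\ln\frac{N_{a\to b}^n}{\|G\|_b}.
\]
Then $\Delta\ge0$, $\nu(x^i)\le K^b\nu(x)$ for all $x,i$, and $\sqrt{V(\nu)}\le4bK^{b+2}\sqrt{bb'\Delta}$.
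\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Replacing $h$ by $|h|+\delta$ and letting $\delta\to0$, we may assume that $h>0$. We may also assume that $\|h\|_a=1$. In the notation of the two lemmas, $\tilde G=G/N_{a\to b}^n$ satisfies $\tilde G^b=e^{F-b\Delta}$. Hence, for any real $j>0$,
\begin{align*}
\mu\{e^j\le\tilde G^b\le e^{j+1}\}
&~\le~e^{-j}\,e^{-b\Delta}\,\nu\{j+b\Delta\le F\le j+b\Delta+1\}\\
&~\le~\frac{16K^b}{e^j\sqrt j}\cdot e^{-b\Delta}\Big(1+4b\sqrt{b'}K^{b+2}\sqrt{b\Delta}\Big)
~\le~\frac{48\,b\sqrt{b'}K^{2b+2}}{e^j\sqrt j}.
\end{align*}
The last step uses $e^{-t}\sqrt t\le\frac12$. Summing over $j=b\ln\lambda,\,b\ln\lambda+1,\ldots$ proves the theorem, since $48/(1-e^{-1})<80$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Let $a=p'$ and $b=\frac1{1-u}$, so that $b'=\frac1u$. Since $T_\e$ is self-adjoint, $N_{a\to b}=N_{1/u\to p}=2^{\Lambda(u)}$, and there is an $h\ge0$ with $\|h\|_a=1$ and $\|T_\e1_A\|_p=\E[1_Ah_\e]$. Let $L=\ln\frac e\alpha\ge1$, and define $\lambda_0$ by
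\[
\lambda_0^b~=~\frac{\sqrt{2b}\,C_b}{\alpha\sqrt L}.
\]
Since $\sqrt{2b}\,C_b\ge e$, we have $b\ln\lambda_0\ge L-\frac12\ln L\ge\frac L2$. By Theorem~\ref{thm:weak},
\[
2^{-n\Lambda(u)}\,\E[1_Ah_\e]~\le~\alpha\lambda_0+\int_{\lambda_0}^\infty\frac{C_b\,d\lambda}{\lambda^b\sqrt{\ln\lambda_0}}~\le~\alpha\lambda_0+\frac{\alpha\lambda_0}{b-1}~=~\frac{\alpha\lambda_0}u.
\]
Finally, $\alpha\lambda_0=\big(80\sqrt2\,b\,u^{-1/2}K^{2b+2}\big)^{1/b}\,\alpha^uL^{-(1-u)/2}$. Since $b>1$ and $b^{1/b}\le e^{1/e}$, the first factor is at most $170\,u^{-1/2}K^4$.
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
All expectations in this proof are over $X\sim\nu$. We may assume $k\ge2$, since otherwise the bound exceeds $1$. Let ${\cal W}$ be the event $\{k\le F(X)\le k+1\}$. We stop the sequence $\theta_i$ once its sum of squares reaches $k/2$. That is, let
\[
\tilde\theta_i=\theta_i\cdot1\Big\{\sum_{j<i}\theta_j^2<\frac k2\Big\},\qquad U=\sum_i\tilde\theta_i^2,\qquad Z=\sum_i\tilde\theta_i(X_i-\theta_i).
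\]
Then $\tilde\theta_i$ depends only on $X_{<i}$, and $U\le\frac k2+1\le k$. The summands of $Z$ are martingale differences, so $\E Z^2\le\E U\le k$ and $\E|Z|\le\sqrt k$.

If $U<\frac k2$, then $\tilde\theta_i=\theta_i$ for all $i$, and
\[
F(X)~=~\sum_i\ln(1+\theta_iX_i)~\le~\sum_i\theta_iX_i~=~Z+U.
\]
Therefore
\begin{equation}
\label{eq:small-U}
\Pr\Big[{\cal W},~U<\frac k2\Big]~\le~\Pr\Big[Z\ge\frac k2\Big]~\le~\frac2{\sqrt k}.
\end{equation}

To handle the rest of ${\cal W}$ we integrate by parts. For a function $\phi$ on the cube, let $\nabla_i\phi(x)=\frac{x_i}2\big(\phi(x)-\phi(x^i)\big)$. This does not depend on $x_i$, and direct computation gives
\begin{equation}
\label{eq:parts}
\E\big[\phi(X)(X_i-m_i)\mid X_j,\,j\ne i\big]=(1-m_i^2)\nabla_i\phi,\qquad\nabla_iF=\artanh m_i.
\end{equation}
Take $\phi=\max\{-1,\min\{1,F-k-\frac12\}\}$. Define $\omega_i$ by $(1-m_i^2)\nabla_i\phi=\omega_im_i$. If $m_i=0$ then both sides vanish, and we set $\omega_i=1$.

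Since $\phi$ is a non-decreasing $1$-Lipschitz function of $F$, and $(1-m^2)|\artanh m|\le|m|$, we have $0\le\omega_i\le1$. On ${\cal W}$ the value $F(X)$ is at distance at least $\frac12$ from both truncation points, so $|\nabla_i\phi|\ge\min\{|\artanh m_i|,\frac14\}\ge\frac{|m_i|}4$. Hence $\omega_i\ge\frac1{4M}$ on ${\cal W}$, for all $i$.

As $\tilde\theta_i$ does not depend on $X_i$, (\ref{eq:parts}) gives $\E[\phi\,\tilde\theta_i(X_i-m_i)]=\E[\omega_i\tilde\theta_im_i]$. Sum over $i$ and use $\tilde\theta_i\theta_i=\tilde\theta_i^2$. After rearranging, we get
\[
\E\sum_i\omega_i\tilde\theta_i^2~=~\E[\phi Z]+\E\sum_i(\phi+\omega_i)\,\tilde\theta_i\,(\theta_i-m_i)~\le~\sqrt k+2\sqrt{k\,V(\nu)},
\]
where the last step uses $|\phi|\le1$ and the Cauchy--Schwarz inequality. The left hand side is at least $\frac k{8M}\Pr[{\cal W},\,U\ge\frac k2]$. Together with (\ref{eq:small-U}), this gives
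\[
\Pr[{\cal W}]~\le~\frac{2+8M+16M\sqrt{V(\nu)}}{\sqrt k},
\]
and the lemma follows since $M\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Write $N=N_{a\to b}$ and $M=K^b$. Let $P(y|x)=\prod_iP(y_i|x_i)$ be the transition kernel of the noise, so that $G(x)=\sum_yP(y|x)h(y)$. Since $P(y|x^i)\le KP(y|x)$, we have $\nu(x^i)\le M\nu(x)$. Consider the distribution
\[
Q(x,y)~=~\nu(x)\cdot\frac{P(y|x)\,h(y)}{G(x)}
\]
on pairs of points. Its first marginal is $\nu$. We will show that $Q$ is close in relative entropy to two distributions of a simple form, and then compare conditional means.

{\it Two auxiliary distributions}. For each $i$ and each $y_{<i}$, define a function of one bit by
\[
h_i(y_i)~=~\Big(\frac{\E_\mu[h^a\mid y_{\le i}]}{\E_\mu[h^a\mid y_{<i}]}\Big)^{1/a}.
\]
Then $h(y)=\prod_ih_i(y_i)$, and $\|h_i\|_a=1$ on the two-point space. Let $g_i=T_\e h_i$, so that $\|g_i\|_b\le N$, and put
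\[
W_i(y_i|x_i)=\frac{P(y_i|x_i)\,h_i(y_i)}{g_i(x_i)},\qquad\pi_i(x_i)=\frac{g_i(x_i)^b}{2\|g_i\|_b^b}.
\]
The kernel $W_i$ and the distribution $\pi_i$ depend on $y_{<i}$, which we suppress in the notation. Let
\[
R_1(x,y)=\nu(x)\prod_iW_i(y_i|x_i),\qquad R_2(x,y)=\prod_i\pi_i(x_i)\,W_i(y_i|x_i).
\]
Both are probability distributions. Indeed, each is generated in the order $x_1,y_1,x_2,y_2,\ldots$, by drawing $x_i$ from $\nu(\cdot\,|x_{<i})$ or from $\pi_i$ respectively, and then $y_i$ from $W_i(\cdot\,|x_i)$.

We have $G(x)=\|G\|_b\,(2^n\nu(x))^{1/b}$, and
\[
P(y|x)\,h(y)~=~\prod_iW_i(y_i|x_i)\,g_i(x_i)~\le~N^n\prod_iW_i(y_i|x_i)\,(2\pi_i(x_i))^{1/b}.
\]
Substituting in the definition of $Q$ gives the pointwise bound $Q\le e^\Delta R_1^{1/b'}R_2^{1/b}$. Let $D_j=\sum Q\ln(Q/R_j)\ge0$ be the relative entropy of $Q$ with respect to $R_j$. Taking logarithms in the pointwise bound and averaging over $Q$, we get $\frac{D_1}{b'}+\frac{D_2}b\le\Delta$. In particular, $\Delta\ge0$ and
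\begin{equation}
\label{eq:D}
D_1,\,D_2~\le~bb'\Delta.
\end{equation}

{\it The chain rule, in two orders}. From now on $(X,Y)\sim Q$. For a sequence of random variables $\zeta_1,\ldots,\zeta_n$, write $\|\zeta_i\|_*=(\sum_i\E\zeta_i^2)^{1/2}$. Let $\bar\theta_i=\E[X_i\mid X_{<i},Y_{<i}]$, and let $\hat\theta_i$ be the mean of $\pi_i$. Since $g_i(1)/g_i(-1)\in[\frac1K,K]$, we have $\hat\theta_i\in J_M$.

Expand $D_1$ and $D_2$ by the chain rule in the order $X_1,Y_1,X_2,Y_2,\ldots$, and keep only the terms corresponding to the $X_i$. Pinsker's inequality gives $\|\bar\theta_i-\theta_i\|_*^2\le2D_1$ and $\|\bar\theta_i-\hat\theta_i\|_*^2\le2D_2$. Hence
\begin{equation}
\label{eq:first-order}
\|\hat\theta_i-\theta_i\|_*~\le~\sqrt{2D_1}+\sqrt{2D_2}.
\end{equation}

Next, let
\[
\varphi(t)=\Big(\frac{1-t}{1+t}\Big)^{1/b},\qquad L_i=\frac{P(Y_i|-X_i)}{P(Y_i|X_i)},\qquad\bar L_i=\E[L_i\mid X,Y_{<i}].
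\]
The variable $L_i$ takes the values $K$ and $\frac1K$. By the definition of $Q$,
\begin{equation}
\label{eq:ratio}
\E[\bar L_i\mid X]~=~\frac{G(X^i)}{G(X)}~=~\varphi(m_iX_i).
\end{equation}
Under $R_1$, the law of $Y_i$ given $(X,Y_{<i})$ is $W_i(\cdot\,|X_i)$. The mean of $L_i$ under this law is $g_i(-X_i)/g_i(X_i)=\varphi(\hat\theta_iX_i)$. So $|\bar L_i-\varphi(\hat\theta_iX_i)|$ is at most $K$ times the total variation distance between the conditional laws of $Y_i$ under $Q$ and under $R_1$. Expanding $D_1$ in the order $X,Y_1,\ldots,Y_n$ and using Pinsker's inequality again, we obtain
\begin{equation}
\label{eq:second-order}
\|\bar L_i-\varphi(\hat\theta_iX_i)\|_*~\le~K\sqrt{D_1/2}.
\end{equation}

{\it Conclusion}. On $J_M$, the quantity $|\varphi'(t)|=\frac{2\varphi(t)}{b(1-t^2)}$ lies between $\frac2{bK}$ and $\frac{2KM}b$. Therefore
\begin{align*}
\frac2{bK}\sqrt{V(\nu)}
&~\le~\|\varphi(m_iX_i)-\varphi(\theta_iX_i)\|_*~\le~\|\bar L_i-\varphi(\theta_iX_i)\|_*\\
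&~\le~K\sqrt{D_1/2}+\frac{2KM}b\Big(\sqrt{2D_1}+\sqrt{2D_2}\Big).
\end{align*}
The second step uses (\ref{eq:ratio}), Jensen's inequality, and the fact that $\theta_iX_i$ is a function of $X$. The third step uses the triangle inequality, (\ref{eq:first-order}) and (\ref{eq:second-order}). By (\ref{eq:D}),
\[
\sqrt{V(\nu)}~\le~\Big(\frac b{2\sqrt2}+2\sqrt2\,M\Big)K^2\sqrt{bb'\Delta}~\le~4bK^{b+2}\sqrt{bb'\Delta},
\]
as claimed.
\end{proof}

\section{Remaining proofs}
\label{sec:remaining}

\subsubsection*{Proof of Lemma~\ref{lem:theta}}

We work on the two-point space. Let $g_t(z)=e^{tz}$. Then $T_\e g_t=\cosh t+\rho z\sinh t$ is proportional to $g_{\tau(t)}$, and hence
\begin{equation}
\label{eq:EL}
T_\e\big((T_\e g_t)^{p-1}\big)\quad\mbox{is proportional to}\quad g_{\ell(t)-t}.
\end{equation}
We have $\tau'(t)=\rho/\big(1+(1-\rho^2)\sinh^2t\big)$. So on $[0,\infty)$ the function $\tau$ is increasing, bounded and strictly concave, with $\tau(0)=0$ and $\tau'(0)=\rho$. It follows that $\ell$ is increasing and strictly concave, and that $u(t)=t/\ell(t)$ increases strictly from $\frac1{q_0}$ to $1$ on $(0,\infty)$. Also, $s(t)$ increases strictly from $0$ to $1$.

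To compute $N_{1/u\to p}$ it suffices to consider positive functions. By homogeneity and symmetry, for $0<u<1$,
\[
\Lambda(u)\ln2=\sup_{t\ge0}\Phi_u(t),\qquad\mbox{where}\quad\Phi_u(t)=\ln\|T_\e g_t\|_p-u\ln\cosh\frac tu.
\]
By self-adjointness and (\ref{eq:EL}), the derivative of $\ln\|T_\e g_t\|_p$ is $\E[z\,g_{\ell(t)}]/\E g_{\ell(t)}$. Thus
\[
\Phi_u'(t)~=~\tanh\ell(t)-\tanh\frac tu,
\]
which has the sign of $u-u(t)$. Note that $\Phi_u(0)=0$. If $u\le\frac1{q_0}$, then $\Phi_u$ decreases and $\Lambda(u)=0$. If $u=u(t)$, then $t$ is the unique maximum point of $\Phi_u$, and $\Lambda(u)>0$.

This maximum point depends continuously on $u$. So we may compute $\Lambda'$ by differentiating $\Phi_u(t)$ in $u$ with $t$ fixed, which gives
\[
\Lambda'(u(t))~=~\frac{\ell(t)\tanh\ell(t)-\ln\cosh\ell(t)}{\ln2}~=~s(t).
\]
Thus $\Lambda$, which is continuous on $[0,1]$, vanishes on $[0,\frac1{q_0}]$ and has a derivative increasing strictly from $0$ to $1$ on $(\frac1{q_0},1)$. Consequently, the maximum defining $\Theta(s(t))$ is attained only at $u(t)$, and $\Theta'(s(t))=u(t)$. This proves the first claim and (\ref{eq:param}). The second claim follows, since $\Theta$ is continuous and strictly convex, $\Theta(0)=0$, and $\Theta'(s)\to\frac1{q_0}$ as $s\to0$.

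For the third claim, let $s=s(t)$, $u=u(t)$ and $N=2^{\Lambda(u)}$. Let $w_1=g_{\ell(t)}/\cosh\ell(t)$. Then $w_1(-1)=2\sigma$ and $w_1(1)=2(1-\sigma)$, so $w=w_1^{\otimes n}$. The function $g=w_1^u$ is proportional to $g_t$ and has $\|g\|_{1/u}=1$. Hence $\|T_\e g\|_p=N$, and $\phi=(T_\e g/N)^{p-1}$ has $\|\phi\|_{p'}=1$. By (\ref{eq:EL}), $T_\e\phi$ is proportional to $w_1^{1-u}$. Since $\E[g\,T_\e\phi]=N$ and $\E[g\,w_1^{1-u}]=1$, we have $T_\e\phi=Nw_1^{1-u}$. H\"older's inequality on $\cube$ now gives
\[
\|f_\e\|_p~\ge~\E\big[f_\e\,\phi^{\otimes n}\big]~=~\E\big[f\,(T_\e\phi)^{\otimes n}\big]~=~N^n\,\E\big[f\,w^{1-u}\big],
\]
which is (\ref{eq:lower}). \qed

\subsubsection*{Proof of Corollary~\ref{cor:balls}}

For the first claim we may assume that $B=\{z:|z|\le r\}$ for an integer $r$, and, enlarging $A$ if necessary, that $\mu(B)=\alpha$. If $r=0$, then $A$ is a translate of $B$. If $r\ge\frac n2$, then $\|T_\e1_B\|_p\ge\mu(B)\ge\frac12$, while $\|T_\e1_A\|_p\le1$.

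So let $1\le r<\frac n2$. Put $s=1-H(\frac rn)$ and $u=\Theta'(s)$, and note that $u>\frac1{q_0}>\frac1p$. Let $k=ns\ln2$. On $B$ we have $w\ge e^k$, so (\ref{eq:lower}) gives
\[
\|T_\e1_B\|_p~\ge~2^{n\Lambda(u)}\,\alpha^u\,(\alpha e^k)^{1-u}.
\]
We use two estimates for the binomial tail $\alpha=\Pr[{\rm Bin}(n,\frac12)\le r]$. The first is Chernoff's bound $\alpha\le e^{-k}$. The second is the inequality of Zubkov and Serov \cite{ZS}, which for $1\le r<\frac n2$ states that $\alpha\ge\Pr[{\cal N}\ge\sqrt{2k}]$, where ${\cal N}$ is a standard Gaussian variable. With the standard bound $\Pr[{\cal N}\ge t]\ge e^{-t^2/2}/\sqrt{2\pi(t^2+4)}$ for $t\ge0$, they give
\[
\alpha e^k~\ge~\frac1{6\sqrt{k+1}}~\ge~\frac1{6\sqrt{\ln(e/\alpha)}}.
\]
Hence $\|T_\e1_B\|_p\ge\frac16\,2^{n\Lambda(u)}\alpha^u(\ln\frac e\alpha)^{-(1-u)/2}$. Applying Theorem~\ref{thm:sets} to $A$ with the same $u$ proves the claim.

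For the second claim, define $\e_1$ by $1-2\e_1=\sqrt\rho$. Then $T_\e=T_{\e_1}^2$, and so $\E[1_A\cdot T_\e1_A]=\|T_{\e_1}1_A\|_2^2$. Apply Theorem~\ref{thm:sets} with noise $\e_1$, $p=2$ and $u=\frac1{1+\rho}$. For these parameters $u=\frac1{q_0}$, and hence $\Lambda(u)=0$. \qed

\subsubsection*{Proof of Corollary~\ref{cor:shannon}}

By Lemma~\ref{lem:theta} we may fix $q$ with $1<q<x/\Theta(x)<q_0$. Then $y>\frac1q>\frac1{q_0}$, and in Definition~\ref{dfn:main} we have $s=d=x$ and $v=\Theta(x)/x<\frac1q$. If $\Ent_1(f)\ge xn$, then $f\in\cF_n(q,x)$, so the inequality follows from (\ref{eq:reciprocal}). For large $n$ the interval $I_n$ lies below $\frac1q$. Hence the function constructed in Lemma~\ref{lem:R-lower} for $t=t_+$ is the characteristic function of a sphere of measure at most $2^{-xn}$. It satisfies $\|f_\e\|_p>\|f\|_{1/t_+}$, which proves the last statement. \qed

\end{document}
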